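\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Core}{\textsc{Core}}
\newcommand{\Cut}{\textsc{Cut}}
\newcommand{\Route}{\textsc{Route}}
\newcommand{\cP}{\mathcal{P}}

\title{Deterministic Decremental Reachability and SCC\\
via Ball Growing and a Lazy Cut-Matching Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a directed graph with $n$ vertices and $m$ edges, from which an
adversary deletes edges. Bernstein, Probst Gutenberg and Saranurak (FOCS 2020)
proved that the strongly connected components of $G$, and the vertices reachable
from a fixed source, can be maintained deterministically in total time
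$mn^{2/3+o(1)}$, with simple paths reported in time almost linear in their length.

We give a short proof of this theorem. It needs no expander decomposition,
expander pruning, maximum flow, entropy or interior point method. The only
results it quotes are Even--Shiloach trees and dynamic trees. The main idea is to
play a cut-matching game lazily, with a recursive copy of the data structure as
the cut player. That copy reports paths for as long as it can, and its collapse
supplies the next cut.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph that loses its edges one at a time. The
decremental \emph{single-source reachability} (SSR) problem asks which vertices
can still be reached from a fixed source $s$. The decremental \emph{strongly
connected components} (SCC) problem asks which pairs of vertices can still reach
each other. In both problems we also want paths that justify the answers, and we
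measure the total time spent on all deletions.

The classical bound is $O(mn)$, due to Even and Shiloach \cite{ES81} for SSR; for
a deterministic SCC algorithm with this bound see \L\k{a}cki \cite{Lac13}.
Randomization improves it to $\tilde O(m\sqrt n)$ \cite{CHILP16} and even to
$\tilde O(m)$ \cite{BPW19}. These faster algorithms keep a random root secret,
and a reported path may give it away. The first deterministic improvement was the
main theorem of Bernstein, Probst Gutenberg and Saranurak.

\begin{theorem}[{\cite[Theorem 1.1]{BPS20}}]\label{thm:main}
There is a deterministic algorithm for decremental SSR and SCC with total update
time $mn^{2/3+o(1)}$. It maintains the SCCs explicitly, and decides in $O(1)$ time
whether $s$ reaches $v$, or whether $u$ and $v$ lie in the same SCC. If so, it can
report a simple path $P$ from $s$ to $v$, or from $u$ to $v$, in time
$|P|\cdot n^{o(1)}$.
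\end{theorem}

We give a new and elementary proof of Theorem~\ref{thm:main}, for all densities
and including path queries. Both subpolynomial factors are
$2^{O(\sqrt{\log n}\log\log n)}$ in our proof. The paper \cite{BPS20} has further
theorems, on approximate shortest paths and on matchings, which we do not reprove.

\paragraph{Related Work.}
The original proof builds a toolkit for directed expanders: a pruning algorithm,
a deterministic cut player, bounded-height flow routines and a short-path oracle.
Hua, Kyng, Probst Gutenberg and Wu \cite{HKPW23} gave a simpler approach to
decremental SCC through dynamic expander decompositions. It still needs local
flows, one-shot pruning and a batching hierarchy, and its deterministic version
calls a subroutine from \cite{BPS20}. Van den Brand et al.\ \cite{BCK24} maintain
SCCs deterministically in time $m^{1+o(1)}$, using an interior point method on top
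of a dynamic expander hierarchy. Cui, Li, Miao and Wang \cite{CLMW26} recently
extended that approach to approximate single-source distances. These last two
decremental algorithms are faster than Theorem~\ref{thm:main}, but they do not
report paths.

\subsection{Techniques}

\paragraph{A lazy game (Section~\ref{sec:core}).}
A cut-matching game is usually played to its end in order to build an expander,
which must then be pruned and equipped with a path oracle. We play a round only
when the graph built so far has fallen apart. One recursive call then does the
work of the cut player, the pruning algorithm and the path oracle.

\paragraph{Congestion balancing without flows (Section~\ref{sec:core}).}
As in \cite{BPS20}, we raise edge capacities when a routing fails. Our routings
are greedy, and we charge the failures to one short closed walk per vertex. So we
need neither vertex capacities nor a test that some witness exists.

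\paragraph{Counting in place of entropy (Section~\ref{sec:game}).}
We analyze the directed game by a smaller-half argument of a few lines.

\section{Preliminaries}

The input graph is simple and has no isolated vertices, so $n/2\le m\le n^2$.
Auxiliary graphs may have parallel edges. We write $|P|$ for the number of edges
of a path $P$. Logarithms have base $2$, and we use that $1+x\ge 2^x$ for
$x\in[0,1]$. The parameter $\lambda=\max\{20,\lceil\log(m+n)\rceil\}$ always refers
to the input graph and does not change in recursive calls. We write $\gamma$ for a
factor of the form $\lambda^{O(\sqrt\lambda)}=n^{o(1)}$.

SSR reduces to SCC: add an edge from every vertex to $s$. The SCC of $s$ is then
the set that $s$ reaches, and a simple path starting at $s$ uses no added edge.

The following standard tool is the only result that we use without proof.

\begin{lemma}[ES-forest \cite{ES81,HK95,Kin99}, stored in dynamic trees
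\cite{ST83}]\label{lem:es}
Consider a directed graph with at most $m$ vertices and at most $m$ edges, positive
integer lengths, and a set of sources. Updates delete edges, increase lengths, or
remove sources. Given a depth $h\ge1$, one can deterministically maintain a
shortest-path forest on the vertices at distance at most $h$ from the sources, and
report the vertices that leave it. The total time is $O(mh\log m)$ plus $O(1)$ per
update. Finding a root and testing ancestry take $O(\log m)$ time. The same holds
for distances \emph{to} the sources.
\end{lemma}

\section{High-level Overview}

Suppose we maintain ES-forests of depth about $d$ to and from a root. If a vertex
is far from the root, ball growing finds a small vertex separator. In total we
remove $\tilde O(n/d)$ vertices, and a known reduction puts them back at cost
$\tilde O(m)$ each. The difficulty is that the adversary can keep cutting off the
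root, and each restart costs $\tilde O(md)$. If we can limit the restarts to
$dn^{o(1)}$, the total time is $(md^2+mn/d)n^{o(1)}$, and $d\approx n^{1/3}$ gives
the theorem.

We therefore root the forests at many \emph{terminals}, and keep a smaller graph
$H$ on the terminals whose edges stand for short paths of $G$. A recursive call
maintains a large strongly connected part of $H$. When no such part is left, the
call hands us a balanced cut of $H$ with few leaving edges. We route paths across
that cut in both directions, add them to $H$, and restart the recursive call.

This cannot happen $\Theta(\log n)$ times unless the adversary has destroyed many
paths or some routing has failed. Edge capacities limit the number of paths that a
deletion destroys. A failed routing raises the capacities, and low diameter limits
the number of failures.

\section{The Main Components}\label{sec:components}

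There are two components. The first puts back a small set of removed vertices. It
is due to \L\k{a}cki \cite{Lac13} and was used in this way in \cite{CHILP16,BPS20}.
Appendix~\ref{sec:lacki} contains a proof.

\begin{proposition}\label{prop:lacki}
Suppose a data structure with total update time $T$ maintains a growing set
$S\subseteq V$ and the SCCs of $G-S$, listing the vertices that split off whenever
an SCC splits. Suppose it reports a simple path $P$ of $G-S$ between any two
vertices of one such SCC in time $\gamma(|P|+1)$. Then the SCCs of $G$ can be
maintained explicitly in total time $O(T+m(|S|+1)\log n)$, where $S$ is the final
set. A simple path $P$ between two vertices of one SCC of $G$ can be reported in
time $O((\gamma+\log n)(|P|+1))$.
\end{proposition}

The second component keeps one large piece of a graph strongly connected.

\begin{theorem}[Core Maintenance]\label{thm:core}
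Let $G=(V,E)$ be a decremental multigraph with $n$ vertices, let $m\le2^\lambda$
bound both $n$ and $|E|$, and let $\phi\in[2^{-\lambda},1]$. There is a
deterministic data structure $\Core(G,\phi)$ with total update time
$\gamma m/\phi^2$ and the following properties.
\begin{enumerate}
\item\label{it:blocks} It maintains a set $S$ with $|S|\le\phi n$ and an ordered
partition of $V\setminus S$ into \emph{blocks}, with no edge from a later block to
an earlier one. One block $U$, initially $V$, is the \emph{core}. The only changes
move vertices from $U$ to $S$, or from $U$ to a new block of size at most $2n/3$.
It \emph{halts} as soon as $|U|\le 2n/3$.
\item\label{it:paths} Until it halts, $G[U]$ is strongly connected after the
initialization and after every deletion. Given $u,v\in U$, it reports a simple
$u$-$v$ path $P$ in $G[U]$ with $|P|\le\gamma/\phi$, in time $\gamma(|P|+1)$.
\end{enumerate}
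\end{theorem}

\subsection*{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\phi=n^{-1/3}$ and run $\Core(G,\phi)$. Whenever an instance creates a block,
start a new instance, with the same $\phi$, on the subgraph induced by that block.
When an instance halts, do the same for its final core. Pass each deletion to the
running instance, if any, whose core contains both endpoints. Let $S$ be the union
of the sets $S$ of all instances.

The cores of the running instances partition $V\setminus S$. Each is strongly
connected, and by item~\ref{it:blocks} no cycle of $G-S$ meets two of them. So they
are the SCCs of $G-S$, and item~\ref{it:paths} provides paths inside them. A new
instance has at most $2/3$ of the vertices of its parent, so each vertex and each
edge occurs in $O(\log n)$ instances. Hence $|S|=O(n^{2/3}\log n)$ and the total
time is $O(\gamma mn^{2/3}\log n)$. Now apply Proposition~\ref{prop:lacki}.
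\end{proof}

\paragraph{Comparison to Previous Work.}
The outline comes from \cite{BPS20}: an embedded graph, ES-forests rooted at it,
growing capacities, and Proposition~\ref{prop:lacki}. So does the way we shortcut
walks in Section~\ref{sec:query}. Ball-growing separators were used for this
problem in \cite{CHILP16,BPW19}. The cut-matching game is from \cite{KRV09}. Our
variant follows \cite{KKOV07}, whose entropy analysis was extended to directed
graphs in \cite{BPS20}. Fake edges and recursion on smaller embedded graphs appear
in \cite{CGLNPS20,CS21}, and Chuzhoy \cite{Chu23} studies an undirected game based
on distances. Routing greedily with ES-trees, and raising the lengths of used
edges, follows \cite{GK07,Mad10,CK19}. Our contributions are the lazy game, the
charging argument of Lemma~\ref{lem:failures}, and the counting proof of
Lemma~\ref{lem:game}.

\section{Maintaining a Core via a Lazy Game}\label{sec:core}

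This section and the next two prove Theorem~\ref{thm:core}. If $n=1$, the core is
$V$ forever and there is nothing to do. Otherwise set
\[
d=\lceil\lambda/\phi\rceil,\quad h=12d,\quad R=12\lambda,\quad
\delta=\frac1{100R},\quad \beta=2^{\lceil\sqrt\lambda\rceil},\quad
t=\Big\lceil\frac{m}{2R\beta}\Big\rceil .
\]
Let $\Gamma$ be the graph on $V$ whose edges are the current edges of $G[U]$. It
only loses edges, and all distances below refer to it. Call a vertex \emph{heavy}
if its out-ball and its in-ball of radius $d$ both have more than $2n/3$ vertices.
Two such balls must intersect, so two heavy vertices are within distance $2d$ of
each other in both directions. A heavy vertex was also heavy at all earlier times.

Place $\lceil m/n\rceil$ \emph{tokens} on every vertex, at most $2m$ in total.
Paths and distances between tokens are those between their vertices.

\subsection{Subroutines Used by Algorithm \Core}

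\paragraph{$\Cut(x)$, for $x\in U$.}
Grow the out-balls $B_0=\{x\},B_1,\dots$ by breadth-first search, and stop at the
first $j$ with $|B_{j+1}|\le(1+\phi)|B_j|$. The search \emph{succeeds} if
$|B_j|\le2n/3$. In that case move $B_{j+1}\setminus B_j$ to $S$, and make $B_j$ a
new block directly after the core. Run the symmetric search on in-balls in lockstep
with this one; its block goes directly before the core. Stop as soon as one search
succeeds. If neither does, report that $x$ is heavy.

\begin{lemma}\label{lem:cut}
$\Cut$ preserves item~\ref{it:blocks} of Theorem~\ref{thm:core}. A successful call
removes $x$ from $U$, and all successful calls together take $O(m)$ time. Any other
call takes $O(m)$ time, and its report is correct.
\end{lemma}

\begin{proof}
Each search stops with $j<d$, since otherwise $|B_d|>(1+\phi)^d\ge2^\lambda\ge n$.
So $x$ is heavy if neither succeeds. Suppose the search on out-balls succeeds; the
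other case is symmetric. No edge leads from $B_j$ to the new core
$U\setminus B_{j+1}$, so the order of the blocks stays valid. The set $S$ gains at
most $\phi|B_j|$ vertices, and the new blocks are disjoint, so $|S|\le\phi n$.
Because of the lockstep, the time is proportional to the number of vertices that
leave $U$ plus the number of edges that leave $\Gamma$.
\end{proof}

\paragraph{$\Route(A,B)$, for disjoint token sets with $|A|=|B|\le t$.}
Every edge has a \emph{capacity} $\kappa(e)$. It is initially $h$ and is never
reset. Within one call, an edge also has a \emph{toll} $g(e)$, initially $0$, and
the \emph{length} $\ell(e)=1+\lfloor g(e)/\kappa(e)\rfloor$.

While $\Gamma$ has a simple path of length at most $h$ from an unmatched token of
$A$ to an unmatched token of $B$, match these two tokens and store the path. Then
add $\ell(e)$ to $g(e)$ for each edge $e$ on the path. When no such path is left,
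match the remaining tokens arbitrarily and call these pairs \emph{fake}. The call
\emph{fails} if there are at least $\delta t$ fake pairs. If it fails, add $g(e)/h$
to $\kappa(e)$ for every edge $e$.

The \emph{excess} of an edge in a call is its final length minus $1$, taken before
the capacities are raised. Edges outside $\Gamma$ have excess $0$.

\begin{lemma}\label{lem:route}
A call of $\Route$ takes $O(mh\lambda)$ time. Moreover:
\begin{enumerate}
\item[(a)] Its paths have at most $h$ edges, and an edge $e$ lies on
$O(\lambda\kappa(e))$ of them.
\item[(b)] A failed call raises $\sum_e\kappa(e)$ by at most $t$.
\item[(c)] The excess of any one edge, summed over all failed calls, is at most
$h\log(2t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep an ES-forest of depth $h$ from the unmatched tokens of $A$, and go through the
tokens of $B$ once. Distances only grow, so a token that is outside the forest at
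its turn stays outside. The paths have at most $th\le mh$ edges in total, and the
time bound follows. Capacities are multiples of $1/h$, so the arithmetic is exact.

(a) An edge is used only while its length $j$ is at most $h\le\kappa(e)$. It keeps
length $j$ for at most $\lceil\kappa(e)/j\rceil\le2\kappa(e)/j$ uses. Sum over
$j\le h$.

(b) Each path adds at most $h$ to the total toll, so $\sum_e g(e)\le th$.

(c) A use of $e$ adds at most $h\le\kappa(e)$ to its toll, so $\ell(e)\le h+1$ at
all times. Let $e$ have excess $y\in[1,h]$ in a failed call. Its capacity is
multiplied by $1+g(e)/(h\kappa(e))\ge1+y/h\ge2^{y/h}$. Before this we have
$\kappa(e)\le g(e)\le th$, so afterwards $\kappa(e)\le2th$. The claim follows
because $\kappa(e)$ starts at $h$ and never decreases.
\end{proof}

\subsection{Algorithm \Core}

The algorithm runs one \emph{phase} after another, and halts as soon as
$|U|\le2n/3$. A phase builds a multigraph $H$ on $t$ tokens, whose edges are the
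pairs matched by $\Route$. An edge of $H$ is \emph{live} if it has a stored path
and all edges of that path are still in $\Gamma$. An edge that stops being live is
\emph{destroyed}. So each edge of $H$ is live, destroyed or fake. Every edge of
$\Gamma$ keeps a list of the stored paths through it. A phase proceeds as follows.

\begin{enumerate}
\item Call $\Cut$ on arbitrary vertices of $U$ until some vertex is reported heavy.
This vertex is the \emph{center}. Its two balls of radius $d$ share more than $n/3$
vertices, which carry more than $m/3$ tokens. Choose a set $K$ of $t$ of these
tokens, the \emph{terminals}, and let $H$ be the edgeless graph on $K$.

\item Play $R$ \emph{rounds}, each with three steps.
\begin{enumerate}
\item \emph{Wait.} Start a recursive call of $\Core$, with parameter $\delta$, on
the graph of live edges of $H$. Let $U'$ be its core and $S'$ its set of removed
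vertices. Start two ES-forests of depth $5d$ in $\Gamma$, with unit lengths, one to
$U'$ and one from $U'$. Repeat the following until the recursive call halts.
\begin{itemize}
\item If some $x\in U$ is missing from one of the forests, call $\Cut(x)$. If $x$
is reported heavy, \emph{abort} the phase.
\item If no vertex of $U$ is missing, answer queries until the next deletion.
\end{itemize}
Whenever $\Gamma$ loses edges, delete the destroyed edges of $H$ in the recursive
call, and then update the forests and their sources.

\item \emph{Cut.} Let $X$ be the union of the shortest suffix of blocks of the
halted call that has at least $t/6$ terminals. Choose $A\subseteq X$ and
$B\subseteq K\setminus X$, each of size $\lceil t/6\rceil$.

\item \emph{Match.} Call $\Route(A,B)$ and $\Route(B,A)$. Add every matched pair,
fake or not, to $H$ as a directed edge.
\end{enumerate}
\end{enumerate}

The cut step is well defined. The blocks cover at least $(1-\delta)t$ terminals,
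and each has at most $2t/3$ of them, so $t/6\le|X|<5t/6$. A live edge that leaves
$X$ must end in $S'$, and all in-degrees in $H$ are at most $R$. Hence, at the cut
step,
\begin{equation}\label{eq:sparse}
\text{at most } R\delta t=t/100 \text{ live edges leave } X.
\end{equation}

The recursion is well founded. If $t=1$, the recursive call is trivial and never
halts. If $t\ge2$, then $H$ has at most $Rt\le m/\beta$ vertices and at most that
many edges. So the depth of the recursion is $O(\sqrt\lambda)$.

\subsection{Analysis of \Core}

\paragraph{Correctness.}
Item~\ref{it:blocks} of Theorem~\ref{thm:core} follows from Lemma~\ref{lem:cut}.
Whenever the algorithm answers queries, every vertex of $U$ has paths in $\Gamma$
to and from $U'$. By induction the live edges make $U'$ strongly connected, and
each of them is a path in $\Gamma$. So $G[U]$ is strongly connected. We report paths
in Section~\ref{sec:query}.

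\paragraph{Counting the phases.}
Fix any finite initial part of the execution, and let $c$ be the last center chosen
in it. Then $c$ is heavy at all times up to that choice. Call a token \emph{close}
if it is within distance $3d$ of $c$ in both directions. Terminals are close when
they are chosen, because they are within distance $d$ of their center, which is
within distance $2d$ of $c$. A token that stops being close never becomes close
again. Call a phase \emph{lossy} if at least $\delta t/2$ of its terminals stop
being close during it. There are at most $2m$ tokens, so at most $4m/(\delta t)$
phases are lossy.

\begin{lemma}\label{lem:failures}
The number of failed calls of $\Route$ is $O(\lambda^2md/t)$.
\end{lemma}

\begin{proof}
Lossy phases contain $O(Rm/(\delta t))=O(\lambda^2m/t)$ calls in total, so consider
the other phases. For each token $v$ that is ever close, fix a closed walk $W_v$
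made of a $v$-$c$ path and a $c$-$v$ path, each with at most $3d$ edges. Take these
paths in $\Gamma$ at the \emph{last} moment at which $v$ is close. Then $W_v$ is
present in $\Gamma$ whenever $v$ is close. The excess of a walk is the sum of the
excesses of its edges.

A failed call in a phase that is not lossy has at least $\delta t/2$ disjoint fake
pairs $(a,b)$ with both tokens close. For each of them, $W_a$ and $W_b$ contain a
walk from $a$ through $c$ to $b$ with at most $6d$ edges. Its final length exceeds
$h=12d$, since otherwise the greedy loop would have continued. So the excesses of
$W_a$ and $W_b$ sum to more than $6d$. The call therefore gives the walks $W_v$ a
total excess of at least $3d\delta t$.

By Lemma~\ref{lem:route}(c), the total excess of these walks over all failed calls
is at most $2m\cdot6d\cdot h\log(2t)$. So there are at most
$4mh\log(2t)/(\delta t)=O(\lambda^2md/t)$ such calls.
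\end{proof}

\begin{lemma}\label{lem:phases}
The number of phases is $O(\lambda^4md/t)$.
\end{lemma}

\begin{proof}
Ignore the last phase, so that $c$ is heavy throughout. Suppose a phase is aborted
at a vertex $x$. Then $x$ is heavy, so it is within distance $2d+3d$ of every close
token in both directions. As $x$ is missing from a forest, none of the more than
$2t/3$ terminals in $U'$ is close. So every aborted phase is lossy.

Lemma~\ref{lem:failures} bounds the number of phases that contain a failed call.
Any remaining phase completes $R$ rounds and creates fewer than
$2R\delta t=t/50$ fake edges. By Lemma~\ref{lem:game} below, in one of its cut steps
at least $t/24$ edges of $H$ leave $X$. By \eqref{eq:sparse}, at least
$t/24-t/50-t/100>t/100$ of them have been destroyed.

It remains to count the destroyed edges over all phases. An edge $e$ leaves
$\Gamma$ only once. At that moment $H$ holds the paths of at most $2R$ calls, so by
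Lemma~\ref{lem:route}(a) it destroys $O(\lambda^2\kappa(e))$ edges of $H$. By
Lemmas~\ref{lem:route}(b) and~\ref{lem:failures}, the final capacities sum to at
most $mh+O(\lambda^2md)=O(\lambda^2md)$. So $O(\lambda^4md)$ edges are destroyed in
total, and only $O(\lambda^4md/t)$ phases can destroy $t/100$ each.
\end{proof}

\paragraph{Running time.}
Since $m/t\le2R\beta$, there are $\beta d\lambda^{O(1)}$ rounds in total. A phase
makes at most two unsuccessful calls of $\Cut$. Apart from its recursive call, a
round takes $O(md\lambda)$ time. The total update time therefore satisfies
\[
T(m,\phi)\le \beta d\,\lambda^{O(1)}\big(md+T(m/\beta,\delta)\big),
\]
where the last term is absent if $t=1$. For $\phi=\delta$ we have
$d=O(\lambda^2)$, so
\[
\frac{T(m,\delta)}{m}\le\lambda^{O(1)}\Big(\beta+\frac{T(m/\beta,\delta)}{m/\beta}\Big).
\]
Unrolling the $O(\sqrt\lambda)$ levels gives
$T(m,\delta)\le m\beta\lambda^{O(\sqrt\lambda)}$. Substituting this back gives
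$T(m,\phi)\le md^2\lambda^{O(\sqrt\lambda)}$, which is the bound of
Theorem~\ref{thm:core}.

\section{Counting in the Directed Cut-Matching Game}\label{sec:game}

The following lemma was used in the proof of Lemma~\ref{lem:phases}, with
$R=12\lambda\ge12\log t$. The count in its proof is the one familiar from the
edge-isoperimetric inequality for the hypercube.

\begin{lemma}\label{lem:game}
Let $|K|=t\ge2$ and $R\ge12\log t$. For $i=1,\dots,R$, let
$A_i\subseteq X_i\subseteq K$ and $B_i\subseteq K\setminus X_i$, with
$|A_i|=|B_i|\ge t/6$. Let $M_i$ be a perfect matching directed from $A_i$ to $B_i$,
and $M_i'$ one directed from $B_i$ to $A_i$. Let $H_i$ be the multigraph formed by
the $M_j$ and $M'_j$ with $j\le i$. Then for some $i$, at least $t/24$ edges of
$H_{i-1}$ leave $X_i$.
\end{lemma}

\begin{proof}
Suppose not. In $H_{i-1}$ every vertex has equal in-degree and out-degree, so as
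many edges enter $X_i$ as leave it. Thus fewer than $t/12$ edges of $H_{i-1}$ cross
$X_i$. Discard from each $M_j$ the edges that cross some $X_i$ with $i>j$. More than
$Rt/6-Rt/12\ge t\log t$ edges of $M_1,\dots,M_R$ survive.

Let $C_i(v)$ be the set of vertices that lie on the same side as $v$ of all of
$X_i,\dots,X_R$, with $C_{R+1}(v)=K$. For a surviving edge $(a,b)\in M_i$, the sets
$C_i(a)$ and $C_i(b)$ are disjoint subsets of $C_{i+1}(a)=C_{i+1}(b)$. So one
endpoint $v$ has $|C_i(v)|\le|C_{i+1}(v)|/2$, and we charge the edge to $v$. A vertex
is charged at most once for each $i$, and its set can halve at most $\log t$ times.
So at most $t\log t$ edges survive, a contradiction.
\end{proof}

\section{Reporting Simple Paths in the Core}\label{sec:query}

We finish the proof of Theorem~\ref{thm:core}. Given $u,v\in U$, find the root of
$u$ in the forest to $U'$ and the root of $v$ in the forest from $U'$. Ask the
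recursive call for a path between two tokens of $U'$ on these roots. If that path
has $L$ edges, we obtain a $u$-$v$ walk $P_0P_1\cdots P_{L+1}$ in $\Gamma$. Here
$P_0$ and $P_{L+1}$ are forest paths and the others are stored paths. Each $P_j$ is
simple and has at most $h$ edges.

We shortcut this walk without writing it down. For $j\ge1$ we can locate a given
vertex on $P_j$ in $O(\lambda)$ time. For a stored path we use a sorted index, built
when the path is stored. For $P_{L+1}$ we test whether the vertex is an ancestor of
$v$.

Start at $x=u$ on $P_0$, and repeat the following step. Move to the last $P_j$ that
contains $x$. If $j=L+1$, output the rest of this path, found by walking up from $v$
to $x$, and stop. Otherwise $x$ is not the last vertex of $P_j$, since that vertex
lies on $P_{j+1}$. Output the edge of $P_j$ that leaves $x$, and let $x$ be its head.

We always leave a vertex from its last occurrence on the walk, so the output $P$ is
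simple. It has at most $(L+2)h$ edges. Beyond the recursive query, the time is
$O((L+2)\lambda)$ per vertex of $P$. All recursive calls have $h=O(\lambda^2)$, and
the depth is $O(\sqrt\lambda)$. By induction, both $L$ and the time of the recursive
query are $\lambda^{O(\sqrt\lambda)}$. This proves item~\ref{it:paths}.\qed

\section{Conclusion}

Theorem~\ref{thm:main} follows from ES-forests, ball growing and counting. The
exponent $2/3$ balances the $dn^{o(1)}$ restarts of the forests against the
$\tilde O(n/d)$ removed vertices. It would be interesting to know whether equally
elementary means can reach the almost-linear time of \cite{BCK24} while still
reporting paths.

\appendix
\section{Proof of Proposition~\ref{prop:lacki}}\label{sec:lacki}

Number $S=\{s_1,s_2,\dots\}$ in order of insertion. Let $G_i$ be $G$ without the
edges incident to $s_1,\dots,s_i$, and let $\cP_i$ be its partition into SCCs. We are
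given $\cP_{|S|}$ and we want $\cP_0$. The partition $\cP_{i-1}$ consists of the SCC
of $s_i$ in $G_{i-1}$ and of the parts of $\cP_i$ outside it.

Store each partition with a label per vertex and a doubly linked list per part.
Announce its changes as splits of one part into two, by listing the smaller side.
Given either side, we can find the smaller one in time proportional to the given
one. Each vertex is listed at most $\log n$ times per partition.

\paragraph{One level.}
Level $i$ derives $\cP_{i-1}$ from $\cP_i$. It keeps a set $C$, initially $V$, that
contains the SCC of $s_i$ in $G_{i-1}$. The set $C$ is a union of parts of $\cP_i$,
which we call \emph{nodes}. Each node has a list of the edges of $G_{i-1}[C]$ that
enter it and a list of those that leave it.

On an update, remove the deleted edge and replay the splits of $\cP_i$. A split
outside $C$ is passed on to $\cP_{i-1}$. For a split of a node, repair the lists by
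scanning the edges at the listed side. Then, and also at initialization, repeatedly
\emph{evict} from $C$ any node other than $\{s_i\}$ that has an empty list. To evict a
node, scan its edges and announce that it splits off from $C$. The level takes
$O(m\log n)$ time in total, because each vertex is evicted at most once and listed at
most $\log n$ times.

An evicted node is not strongly connected to $s_i$, since that would require edges
entering and leaving it inside $C$. Now suppose that no eviction is possible. The
nodes other than $\{s_i\}$ form an acyclic graph. So from any node, repeatedly
following the first leaving edge leads to $\{s_i\}$. So does following the first
entering edge backwards. Hence $C$ is exactly the SCC of $s_i$.

\paragraph{All levels.}
Pass each update through the levels $|S|,\dots,1$. If an update enlarges $S$ from $j$
to $j'$ vertices, first build the levels $j',\dots,j+1$ from scratch. This gives the
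new $\cP_j$. Comparing it with the old one takes $O(n)$ time and yields the splits to
pass on. The total time is $O(T+m(|S|+1)\log n)$, and the labels of $\cP_0$ answer
SCC queries in $O(1)$ time.

\paragraph{Paths.}
Given $u\ne v$ in one SCC of $G$, use binary search to find the largest $i$ such that
one part of $\cP_i$ contains both. We return a simple path inside this part. If
$i=|S|$, we ask the given data structure. Otherwise the part is the set $C$ of level
$i+1$, and $u$ and $v$ lie in different nodes.

Walk forwards from the node of $u$ and backwards from the node of $v$, along first
edges as above, taking steps alternately. A walk that reaches $\{s_{i+1}\}$ stays
there. Stop as soon as some node has been visited by both walks. The two prefixes
that end at this node form a path $Q$ of distinct nodes, with $|Q|\ge1$. The walk that
arrived last took at most $|Q|$ steps, so the time is $O(|Q|)$.

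Inside each node of $Q$, connect the entry vertex to the exit vertex recursively if
they differ. The nodes are disjoint and each recursive path stays inside its node, so
the resulting path $P$ is simple. Every call contributes at least one edge of its own
to $P$. The query therefore takes $O((\gamma+\log n)|P|)$ time.\qed

\end{document}
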